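\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\maxcut}{\textsc{Max-Cut}}
\newcommand{\maxdicut}{\textsc{Max-DiCut}}
\newcommand{\dicut}{\operatorname{DiCut}}
\newcommand{\Inf}{\operatorname{Inf}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\bs}{\beta^{*}}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}

\title{A sharp threshold for Maximum DiCut vs.~Cut with partial credit}
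\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakajima and \v{Z}ivn\'y showed that, although \maxdicut{} is NP-hard, one can efficiently find a cut whose undirected value is at least the value of the best directed cut~[arXiv'24, APPROX'25]. In this guarantee, an edge crossing the cut backwards earns as much credit as an edge crossing it forwards.

We show that credit $3/4$ for backward edges is enough, and we give an algorithm that works down to the hardness threshold. There is a computable constant $\lambda^*\in(1/2,3/4)$ such that the same exact guarantee can be met in deterministic polynomial time for every credit $\lambda>\lambda^*$, and is Unique-Games-hard to meet for every $\lambda<\lambda^*$. The same constant determines the threshold when the promised cut also earns credit for backward edges, and for \maxdicut{} with an arbitrary linear term.
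\end{abstract}

\section{Introduction}

In \maxcut{} we split the vertices of a graph in two so as to separate the endpoints of as many edges as possible. The semidefinite programming (SDP) algorithm of Goemans and Williamson approximates this problem within a factor of about $0.878$~\cite{GW95}, and Khot's Unique Games Conjecture~\cite{Khot02} rules out any larger factor~\cite{KKMO07,MOO10}.

In \maxdicut{} the graph is directed, and a set $S$ of vertices scores only the weight $\dicut(S)$ of the edges leaving it. We write $\dicut(G)$ for the optimum. After a series of SDP algorithms~\cite{GW95,FG95,LLZ02}, Brakensiek, Huang, Potechin, and Zwick placed the best approximation factor between $0.874$ and $0.875$, under the same conjecture~\cite{BHPZ23}.

Nakajima and \v{Z}ivn\'y found that nothing needs to be lost if the output may also count its backward edges~\cite{NZ24}. They compute, in polynomial time, a set $S$ with
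\[
\dicut(S)+\dicut(\overline S)\geq\dicut(G).
\]
They later gave a simpler algorithm, based on linear programming, and extended it to conjunctions of literals~\cite{NZ25}. To our knowledge, the inequality above is still the strongest guarantee of this kind for directed graphs.

\paragraph*{Contributions}

We ask how much credit the backward edges really need. For $\lambda\in[0,1]$ let
\[
\dicut_\lambda(S)=\dicut(S)+\lambda\dicut(\overline S),\qquad \dicut_\lambda(G)=\max_S\dicut_\lambda(S).
\]
Our first result strengthens the main theorem of~\cite{NZ24}.

\begin{restatable}{theorem}{mainexplicit}\label{thm:explicit}
Given a weighted directed graph $G$, one can find in deterministic polynomial time a set $S$ with $\dicut(S)+\frac34\dicut(\overline S)\geq\dicut(G)$.
\end{restatable}

Our second result locates the boundary of tractability. It also lets the benchmark earn credit $\mu$ for its own backward edges. The boundary is a single constant $\bs$, given in Definition~\ref{def:beta}.

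\begin{restatable}{theorem}{mainthreshold}\label{thm:threshold}
The constant $\bs$ is computable and satisfies $0.574\leq\bs<2/3$. Fix rationals $\lambda,\mu\in[0,1]$.
\begin{enumerate}
\item If $\frac{1+\mu}{1+\lambda}<\bs$, then a set $S$ with $\dicut_\lambda(S)\geq\dicut_\mu(G)$ can be found in deterministic polynomial time.
\item If $\frac{1+\mu}{1+\lambda}>\bs$, then for some $\epsilon>0$ it is UG-hard, given $G$ of total weight $1$ and a number $\rho$, to distinguish $\dicut_\mu(G)\geq\rho$ from $\dicut_\lambda(G)\leq\rho-\epsilon$.
\end{enumerate}
\end{restatable}

Here \emph{UG-hard} means that the gap problem for unique games reduces to the problem in question. This amounts to NP-hardness under Khot's conjecture, a proof of which appears in a recent preprint~\cite{OpenAI26}. None of our proofs depends on that preprint.

The theorem of~\cite{NZ24} is the case $(\lambda,\mu)=(1,0)$, where the ratio is $1/2$. For $\mu=0$, the threshold for the credit is $\lambda^*=1/\bs-1\in(1/2,0.743)$. For $\lambda=1$, we find a cut of undirected value at least $\dicut_{1/7}(G)$, so a weaker promise also suffices. The algorithmic guarantees have no error term. We do not have a closed form for $\bs$, and we do not classify the case $\frac{1+\mu}{1+\lambda}=\bs$.

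Both theorems come from a result about linear terms. For $\ell\in\mathbb{Q}^V$, with entries of either sign, write $\ell(S)=\sum_{v\in S}\ell_v$.

\begin{restatable}{theorem}{mainlinear}\label{thm:linear}
Fix a rational $\beta\geq0$. If $\beta<\bs$, then given $G$ and $\ell$ one can find in deterministic polynomial time a set $S$ with
\[
\dicut(S)+\ell(S)\geq\max_T\bigl(\beta\dicut(T)+\ell(T)\bigr).
\]
If $\beta>\bs$, then this task is UG-hard.
\end{restatable}

Let us sketch the ideas. The SDP assigns to each vertex $v$ a ``probability'' $p_v$ of lying in $S$, and to each edge a ``probability'' of being cut forwards. Since $\ell$ is arbitrary, we round so that every $p_v$ is preserved exactly. The constant $\bs$ is the fraction of each edge's contribution that such a rounding can always retain.

The rounding of~\cite{NZ24} retains one half. The obstacle to doing better is an edge $(u,v)$ where $p_u$ is far closer to $\{0,1\}$ than $p_v$ is. The relevant vectors are then almost orthogonal, whatever the contribution of the edge, so a random hyperplane learns nothing about it. For such edges we use a rounding that ignores the angles. When a nearly integral vertex takes its unlikely value, this rounding tends to send all the much less integral vertices to the opposite side. It performs badly when the two scales are comparable, and there we compensate with a tilted random hyperplane.

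To get arbitrarily close to $\bs$ we round by brute force on a net. Done directly, this causes an additive error, which an exact guarantee cannot absorb. We therefore group the vertices into layers by their distance from $\{0,1\}$, and magnify each layer before rounding it. An auxiliary vertex stands in for all the coarser layers. The errors are then relative, and they can be repaired.

\paragraph*{Related work}

Our problems are valued promise CSPs in the sense of Barto et al.~\cite{BBKVZ24}. The guarantee in Theorem~\ref{thm:linear} is a $(\beta,1)$-approximation for regularised submodular maximisation with a directed cut function. For this problem, Qi obtained $\beta=1/2$ by linear programming~\cite{Qi22}. The natural linear relaxation cannot certify more: on a large complete directed graph of total weight $1$ it has value $1/2$, while $\dicut_\lambda(G)$ is about $(1+\lambda)/4$.

Raghavendra showed that SDP gaps determine the approximability of CSPs up to an additive error, assuming Khot's conjecture~\cite{Rag08}; see~\cite{BGS23} for promise problems. Our reduction follows his method and those of~\cite{KKMO07,Austrin10}. Rounding on a net is due to Raghavendra and Steurer~\cite{RS09}. Our addition to their method is the layering that removes the additive error. Roundings that preserve marginals were used by Raghavendra and Tan~\cite{RT12}. The tilted hyperplane is a version of a distribution used to simulate quantum correlations~\cite{DLR05}.

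\section{Preliminaries}\label{sec:prelims}

\paragraph*{Notation}
We write $[\phi]\in\{0,1\}$ for the truth value of a statement $\phi$, and $[n]=\{1,\dots,n\}$. Graphs $G=(V,E)$ are directed, with nonnegative rational weights $w_{uv}$. The setting of~\cite{NZ24} is $w_{uv}=1/|E|$. Loops are never cut, so we discard them. By adding edges of weight zero, we assume that $E$ is symmetric.

\paragraph*{Semidefinite programming}
We use the relaxation of Feige and Goemans~\cite{FG95}. A \emph{solution} on $(V,E)$ consists of unit vectors $\vx_0$ and $\vx_v$, for $v\in V$, that satisfy the triangle inequalities $(\vx_0\pm\vx_u)\cdot(\vx_0\pm\vx_v)\geq0$ for all $(u,v)\in E$. Put
\[
p_v=\frac{1+\vx_0\cdot\vx_v}{2},\qquad m_v=\min(p_v,1-p_v),\qquad r_{uv}=\frac{(\vx_0+\vx_u)\cdot(\vx_0-\vx_v)}{4}.
\]
A set $S$ gives a solution with $p_v=[v\in S]$ and $r_{uv}=[u\in S,v\notin S]$. A rational linear objective can be maximised within error $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$.\footnote{The solver returns a feasible rational Gram matrix, and the Gram matrices built by our algorithm are rational too. The algorithm needs actual vectors only in Lemma~\ref{lem:net}, and only to constant accuracy. We suppress the numerical errors in computing them.}

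Write $\vx_v=(2p_v-1)\vx_0+2\sqrt{p_v(1-p_v)}\,\vy_v$, where $\vy_v$ is a unit vector orthogonal to $\vx_0$. Then
\begin{equation}\label{eq:r}
r_{uv}=p_u(1-p_v)-\sqrt{p_u(1-p_u)p_v(1-p_v)}\;\vy_u\cdot\vy_v.
\end{equation}
On edges we have $0\leq r_{uv}\leq\min(p_u,1-p_v)$ and $r_{uv}-r_{vu}=p_u-p_v$.

Call $v$ \emph{low} if $p_v\leq1/2$, and \emph{high} otherwise. By \emph{default}, low vertices are outside $S$ and high vertices are inside it. A vertex on the other side \emph{deviates}. The \emph{deviation vector} $\vd_v$ is $(\vx_0+\vx_v)/2$ for low $v$, and $(\vx_0-\vx_v)/2$ for high $v$. It satisfies $\|\vd_v\|^2=\vd_v\cdot\vx_0=m_v$. The triangle inequalities on $(u,v)$ are equivalent to
\begin{equation}\label{eq:tri}
0\leq\vd_u\cdot\vd_v\leq\min(m_u,m_v),
\end{equation}
and we have
\begin{equation}\label{eq:dev}
r_{uv}=\begin{cases}
\vd_u\cdot\vd_v&\text{if $u$ is low and $v$ is high},\\
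m_u-\vd_u\cdot\vd_v&\text{if both are low},\\
m_v-\vd_u\cdot\vd_v&\text{if both are high}.
\end{cases}
\end{equation}

\begin{definition}\label{def:beta}
A \emph{$\beta$-rounding} of a solution $X$ is a random set $S\subseteq V$ such that
\[
\Pr[v\in S]=p_v\quad(v\in V),\qquad \Pr[u\in S,v\notin S]\geq\beta r_{uv}\quad((u,v)\in E).
\]
Let $\beta(X)$ be the largest $\beta\in[0,1]$ for which $X$ has a $\beta$-rounding; this is the value of a linear program. Let $\bs$ be the infimum of $\beta(X)$ over all solutions on all finite graphs.
\end{definition}

It is enough to check the edges with $p_u\leq p_v$. Indeed, once the marginals are correct, $\Pr[u\in S,v\notin S]-r_{uv}$ is symmetric in $u$ and $v$. So the inequality for an edge with $r_{uv}\leq r_{vu}$ implies the inequality for its reverse.

\paragraph*{Unique games and invariance}
A unique game is a bipartite graph on $A\cup B$ with a permutation $\pi_{ab}$ of $[n]$ on every edge. A labelling $L:A\cup B\to[n]$ satisfies the edge $ab$ if $\pi_{ab}(L(b))=L(a)$. The $\zeta$-gap problem is to distinguish games in which a fraction $1-\zeta$ of the edges can be satisfied from games in which at most a fraction $\zeta$ can. A problem is UG-hard if, for some $\zeta>0$ and every fixed $n$, the $\zeta$-gap problem reduces to it in polynomial time.

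Give $\{0,1\}^n$ the $p$-biased product measure, and expand a function $h$ on it as $h(z)=\sum_J\hat h(J)\prod_{i\in J}\frac{z_i-p}{\sqrt{p(1-p)}}$. Let $\Inf_i^{\leq d}(h)=\sum_{J\ni i,\,|J|\leq d}\hat h(J)^2$. We use the following form of the invariance principle.

\begin{theorem}[{\cite[Theorem 3.20]{MOO10}}]\label{thm:moo}
For all $p,\gamma,\epsilon\in(0,1)$ there are $\tau>0$ and $d$ with the following property. Suppose $h:\{0,1\}^n\to[0,1]$ has $\Inf_i^{\leq d}(h)\leq\tau$ for all $i$. Let $Q=\sum_J(1-\gamma)^{|J|}\hat h(J)\prod_{i\in J}\xi_i$, where the $\xi_i$ are independent standard Gaussians, and let $\widetilde Q$ be the point of $[0,1]$ nearest to $Q$. Then $\|Q-\widetilde Q\|_2\leq\epsilon$.
\end{theorem}

\section{Results}

We first describe the rounding that gives $\bs\geq0.574$. Let $\vg$ be a standard Gaussian vector orthogonal to $\vx_0$. Let $R>0$ have density $Re^{-R^2/2}$, and let $\theta$ be uniform in $[0,1/2]$. These are all independent. Call $v$ \emph{active} if $m_v>\theta$. Consider three schemes.

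\begin{description}
\item[Scheme A.] Put $v$ in $S$ if and only if $\vx_v\cdot(R\vx_0+\vg)>0$.
\item[Scheme B.] Inactive vertices take their default. Put an active $v$ in $S$ if and only if $\vy_v\cdot\vg>0$.
\item[Scheme C.] Inactive vertices take their default. Put each active $v$ in $S$ independently, with probability $\min(1,\gamma\sqrt{\theta/m_v})$, where $\gamma=\sqrt{10}/3$. Then, with probability $1/2$, switch the sides of all the active vertices at once.
\end{description}

Scheme~B is the rounding of~\cite{NZ24}. All three schemes have $\Pr[v\in S]=p_v$. In Schemes~B and~C, a vertex is active with probability $2m_v$, and it then deviates with probability $1/2$. For Scheme~A, let $\Phi$ be the standard normal distribution function. Integration by parts gives $\Exp[\Phi(aR)]=\frac12+\frac{a}{2\sqrt{1+a^2}}$, which equals $p_v$ for $a=(2p_v-1)/(2\sqrt{p_v(1-p_v)})$. The cases $p_v\in\{0,1\}$ are immediate.

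Our theorems rest on the next four lemmas, whose proofs are in Section~\ref{sec:analysis}.

\begin{lemma}[Configuration lemma]\label{lem:config}
Let $(u,v)$ be an edge with $0<p_u\leq p_v\leq1-p_u$. Put $\kappa=\sqrt{m_u/m_v}$ and $\tau=r_{uv}/p_u$. Let $q_A,q_B,q_C$ be the values of $\Pr[v\notin S\mid u\in S]$ in the three schemes. Then
\[
\tfrac34q_A+\tfrac14q_B\geq\tfrac12+\tfrac{3}{4\pi}\kappa-0.91(1-\tau),\qquad q_C\geq0.7-0.403\kappa.
\]
\end{lemma}

\begin{lemma}[Rounding lemma]\label{lem:round}
From a rational $\eta\in(0,1)$ one can compute a rational $b\geq\bs$ with the following property. A deterministic polynomial-time algorithm, given any solution, lists the support and the probabilities of a $(1-\eta)b$-rounding of it.
\end{lemma}

\begin{lemma}[Gap lemma]\label{lem:gap}
We have $\bs<2/3$.
\end{lemma}

\begin{lemma}[Reduction lemma]\label{lem:hard}
For every $\beta>\bs$ there are $\rho$ and $\epsilon>0$ for which the following is UG-hard. Given $G$ and $\ell$ with $\sum w_{uv}+\sum|\ell_v|=1$, distinguish
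\[
\max_S\bigl(\beta\dicut(S)+\ell(S)\bigr)\geq\rho\qquad\text{from}\qquad\max_S\bigl(\dicut(S)+\ell(S)\bigr)\leq\rho-\epsilon.
\]
\end{lemma}

\mainlinear*

\begin{proof}
Hardness follows from Lemma~\ref{lem:hard}. Suppose $\beta<\bs$, and fix a rational $\eta>0$ with $(1-\eta)\bs\geq\beta$. Let $\mathrm{OPT}$ be the maximum in the statement, and let $D$ be a common denominator of all the numbers $w_{uv}$, $\beta w_{uv}$ and $\ell_v$. Compute a solution with
\[
\beta\sum w_{uv}r_{uv}+\sum\ell_vp_v>\mathrm{OPT}-1/D.
\]
Lemma~\ref{lem:round} lists a $\beta$-rounding of it, under which the expectation of $\dicut(S)+\ell(S)$ is at least the left-hand side. The best listed set therefore has value greater than $\mathrm{OPT}-1/D$. This value and $\mathrm{OPT}$ are both multiples of $1/D$, so the value is at least $\mathrm{OPT}$.
\end{proof}

\mainthreshold*

\begin{proof}
Lemma~\ref{lem:round} gives $(1-\eta)b\leq\bs\leq b$, so $\bs$ is computable. The upper bound is Lemma~\ref{lem:gap}.

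For the lower bound, run Schemes A, B and C with probabilities $0.63\cdot\frac34$, $0.63\cdot\frac14$ and $0.37$. Consider an edge with $p_u\leq p_v$. Negating $\vx_w$ for all $w\in V$ has the effect of complementing the output of each scheme. By doing this and exchanging $u$ with $v$ if necessary, we may assume that $p_u+p_v\leq1$. If $p_u=0$, then $r_{uv}=0$ and there is nothing to prove. Otherwise Lemma~\ref{lem:config} gives
\[
\frac{\Pr[u\in S,v\notin S]}{p_u}\geq0.574+\Bigl(\frac{0.4725}{\pi}-0.14911\Bigr)\kappa-0.5733(1-\tau)\geq0.574\,\tau.
\]
So the mixture is a $0.574$-rounding.

Now let $\beta=(1+\mu)/(1+\lambda)$. Given a graph $G_0$, the function $g(S)=\dicut(S)-\dicut(\overline S)$ is linear: $g_v$ is the weighted outdegree of $v$ minus its weighted indegree. Let $H$ be obtained from $G_0$ by reversing the edges and multiplying their weights by $1+\lambda$. Then
\begin{equation}\label{eq:equiv}
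\dicut^{G_0}_\lambda(S)=\dicut^H(S)+g(S),\qquad\dicut^{G_0}_\mu(S)=\beta\dicut^H(S)+g(S).
\end{equation}
Part~1 follows by applying Theorem~\ref{thm:linear} to $H$ and $g$.

For part~2, take an instance $(H,\ell)$ from Lemma~\ref{lem:hard}, and let $G_0$ and $g$ correspond to $H$ as above. Add vertices $s$ and $t$. For each $v$, add an edge $(v,t)$ of weight $\ell_v-g_v$ if this number is positive, and an edge $(s,v)$ of weight $g_v-\ell_v$ otherwise. The total weight is now at most $4$. Finally add an edge $(s,t)$ of weight $5/(1-\lambda)$, or of weight $5$ if $\lambda=1$.

Some maximiser of $\dicut_\lambda$ in the resulting graph contains $s$ but not $t$. For $\lambda=1$, this uses invariance under complementation. On sets containing $s$ but not $t$, no new edge is cut backwards. By~\eqref{eq:equiv}, the two objectives on such sets are therefore $\dicut^H+\ell+C$ and $\beta\dicut^H+\ell+C$, for the same known number $C$. The total weight is bounded by a constant, so normalising it to $1$ leaves a constant gap.
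\end{proof}

\mainexplicit*

\begin{proof}
Apply Theorem~\ref{thm:threshold} with $\lambda=3/4$ and $\mu=0$, noting that $4/7<0.574$.
\end{proof}

\section{Analysis}\label{sec:analysis}

\paragraph*{The explicit schemes}
Fix an edge as in Lemma~\ref{lem:config}, and write
\[
p=p_u,\qquad t=p_v,\qquad s=1-p-t,\qquad\rho=-\vy_u\cdot\vy_v.
\]
Thus $m_u=p\leq m_v$. By~\eqref{eq:r}, the constraint $0\leq\tau\leq1$ says that $-k_0\leq\rho\leq k$, where
\[
k=\sqrt{\frac{pt}{(1-p)(1-t)}},\qquad k_0=\sqrt{\frac{p(1-t)}{(1-p)t}},\qquad 1-\tau=\frac tk(k-\rho).
\]
Both $k$ and $k_0$ are at most $1$, and $kk_0=p/(1-p)$. For fixed $p$ and $t$, we regard $q_A$ and $q_B$ as functions of $\rho$. They are continuous in $(p,t,\tau)$, so we may assume that $s>0$. Define
\[
\psi=\arcsin k,\qquad T=\tan\psi=\sqrt{pt/s},\qquad k'=\sqrt{ps/t}=p/T.
\]

\begin{lemma}\label{lem:kappa}
We have $\kappa\leq k+k'$.
\end{lemma}

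\begin{proof}
If $t\geq1/2$, then $\kappa=k\sqrt{1+s/t}\leq k+(s/t)k$, and $(s/t)k\leq(s/t)T=k'$. If $t\leq1/2$, then $\kappa=\sqrt{p/t}$. Put $h=(p+t)/2\leq t$. Then
\[
\frac k\kappa=\frac{t}{\sqrt{(1-p)(1-t)}}\geq\frac h{1-h},\qquad\frac{k'}\kappa=\sqrt{1-2h}\geq\frac{1-2h}{1-h},
\]
and the two lower bounds add up to $1$.
\end{proof}

\begin{lemma}\label{lem:tight}
We have $\pi(q_A(k)-\frac12)\geq\psi+k'-k/3$.
\end{lemma}

\begin{proof}
Let $\vn_0=\vx_0$, $\vn_1=\vx_u$ and $\vn_2=-\vx_v$. When $\rho=k$ we have $r_{uv}=p$, so
\[
\vn_0\cdot\vn_1=2p-1,\qquad\vn_0\cdot\vn_2=1-2t,\qquad\vn_1\cdot\vn_2=1-2s.
\]
These vectors span a three-dimensional space. The projection $\vz$ of $R\vx_0+\vg$ to this space has density $\sqrt{2\pi}\max(\vz\cdot\vn_0,0)\varphi(\vz)$, where $\varphi$ is the standard Gaussian density. We need the probability of the cone $\{\vz:\vn_i\cdot\vz>0\text{ for all }i\}$. Since $\vz\varphi=-\nabla\varphi$, the divergence theorem gives
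\[
p\,q_A(k)=\frac1{2\pi}\sum_{i=0}^2(\vn_0\cdot\vn_i)\,\omega_i,
\]
where $\omega_i$ is the angle of the face with normal $\vn_i$.

We have $\omega_i=\pi/2+\arcsin\rho_i$, where $\rho_i$ is the cosine of the angle between the projections of the other two normals to $\vn_i^\perp$. Substituting the inner products gives
\[
\rho_0=k,\qquad\rho_1=\sqrt{\frac{ps}{(1-p)(1-s)}},\qquad\rho_2=-\sqrt{\frac{ts}{(1-t)(1-s)}}.
\]
Hence $\omega_0=\pi/2+\psi$, $\omega_1=\pi/2+\psi'$ and $\omega_2=\pi/2-\psi''$, for acute angles with $\tan\psi'=k'$ and $\tan\psi''=\sqrt{ts/p}$. The pairwise products of the tangents of $\psi,\psi',\psi''$ sum to $p+t+s=1$. So $\psi+\psi'+\psi''=\pi/2$, and $\omega_2=\psi+\psi'$. Using $\psi'\leq p/T$ and $(1-t)/p=1+t/T^2$, we obtain
\[
\pi\Bigl(q_A(k)-\frac12\Bigr)=\frac{(1-t)\psi-(t-p)\psi'}{p}\geq\psi+k'-t\,\frac{T-\psi}{T^2}.
\]
It remains to show that $\tan\psi-\psi\leq\frac13\tan^2\psi\sin\psi$. Both sides vanish at $0$. Their derivatives are $\tan^2\psi$ and $\tan^2\psi\,(2+\cos^2\psi)/(3\cos\psi)$, and $2+x^2\geq3x$ for $x\in[0,1]$.
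\end{proof}

\begin{lemma}\label{lem:slope}
We have $q_A(k)-q_A(\rho)\leq\frac{2(1-p)}{\pi}(\psi-\arcsin\rho)$.
\end{lemma}

\begin{proof}
Put $a=(1-2p)/(2\sqrt{p(1-p)})$ and $b=(2t-1)/(2\sqrt{t(1-t)})$. Then $p\,q_A=\Pr[N_1>aR,\,N_2>bR]$, where $N_1,N_2$ are standard Gaussians with correlation $\rho$, independent of $R$. The derivative in $\rho$ of a bivariate normal quadrant probability is the density at the corner of the quadrant. So, with $Q=a^2+(b-\rho a)^2/(1-\rho^2)$,
\[
p\,\frac{dq_A}{d\rho}=\frac{\Exp[e^{-QR^2/2}]}{2\pi\sqrt{1-\rho^2}}=\frac{1}{2\pi(1+Q)\sqrt{1-\rho^2}}\leq\frac{2p(1-p)}{\pi\sqrt{1-\rho^2}},
\]
because $1+Q\geq1+a^2=1/(4p(1-p))$. Integrating proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:config}]
In Schemes B and C, the event $u\in S$ requires $u$ to be active, and then $v$ is active as well.

We start with Scheme~C. Given that $u$ is active, $x=\sqrt{\theta/p}$ has density $2x$ on $[0,1]$. With $f=\min(1,\gamma x)$ and $f'=\min(1,\gamma\kappa x)$, we have
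\[
q_C=\Exp[f(1-f')+(1-f)f']\geq\Exp[f]-\gamma\kappa\Exp[x(2f-1)],
\]
since $f'\leq\gamma\kappa x$, with equality whenever $f<1$. Now $\Exp[1-f]=1/(3\gamma^2)$, $\Exp[x(1-f)]=1/(6\gamma^3)$ and $\Exp[x]=2/3$. Hence
\[
q_C\geq1-\frac1{3\gamma^2}-\Bigl(\frac{2\gamma}3-\frac1{3\gamma^2}\Bigr)\kappa\geq0.7-0.403\kappa.
\]

For Scheme~B, the usual hyperplane formula gives $q_B=\frac12+\frac1\pi\arcsin\rho$. Let $q=\frac34q_A+\frac14q_B$. By Lemmas~\ref{lem:kappa} and~\ref{lem:tight},
\[
\pi\bigl(q(k)-\tfrac12\bigr)\geq\psi-k+\tfrac34(k+k')\geq\psi-k+\tfrac34\kappa.
\]
By Lemma~\ref{lem:slope}, $\pi(q(k)-q(\rho))\leq(\frac74-\frac32p)(\psi-\arcsin\rho)$. It therefore suffices to show that
\[
\Delta(\rho):=\psi-k+0.91\pi(1-\tau)-\bigl(\tfrac74-\tfrac32p\bigr)(\psi-\arcsin\rho)\geq0.
\]

\begin{description}
\item[Case 1: $\rho\geq0$.] Write $\rho=\sin\phi$, with $0\leq\phi\leq\psi$. As $t(1-t)\geq p(1-p)$, we have $t/k\geq1-p$. So
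\[
\Delta(\rho)\geq\psi-\sin\psi+0.91\pi(1-p)(\sin\psi-\sin\phi)-\bigl(\tfrac74-\tfrac32p\bigr)(\psi-\phi).
\]
We show that the right-hand side is nonnegative for all $p\in[0,1/2]$ and all $0\leq\phi\leq\psi\leq\pi/2$. It is affine in $p$. At $p=1/2$ it equals $\phi-\sin\phi+(0.455\pi-1)(\sin\psi-\sin\phi)\geq0$.

At $p=0$ it is concave in $\psi$, and it is nonnegative at $\psi=\phi$. At $\psi=\pi/2$ it equals $F(\pi/2-\phi)$, where
\[
F(\omega)=\tfrac\pi2-1+0.91\pi(1-\cos\omega)-\tfrac74\omega
\]
is convex on $[0,\pi/2]$. At $\alpha=\arctan(3/4)\in(0.643,0.644)$ we have $F(\alpha)>0.015$ and $-0.04<F'(\alpha)<0$. Also $F'(\pi/4)>0$. So the minimum is attained in $[\alpha,\pi/4]$, and it exceeds $0.015-0.04\cdot0.15>0$.

\item[Case 2: $\rho<0$.] The function $\Delta$ is concave on $[-k_0,0]$, and $\Delta(0)\geq0$ by Case~1. So we only need to check $\rho=-k_0$, where $\tau=0$. Using $\arcsin x\leq\pi x/2$ on $[0,1]$, we get
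\begin{align*}
0.91\pi-\Delta(-k_0)&=k+\tfrac34(1-2p)(\psi+\arcsin k_0)+\arcsin k_0\\
&\leq(k+k_0)\bigl(1+\tfrac{3\pi}8(1-2p)\bigr)+\bigl(\tfrac\pi2-1\bigr)k_0.
\end{align*}
Now $k+k_0\leq1+kk_0=1/(1-p)$. Since $3\pi/8>1$, we also have $1+\frac{3\pi}8(1-2p)\leq(1+\frac{3\pi}8)(1-p)$. The last display is thus at most $\frac{3\pi}8+\frac\pi2<0.91\pi$.\qedhere
\end{description}
\end{proof}

\paragraph*{Rounding at every scale}
We begin with a rounding that has additive error, following~\cite{RS09}.

\begin{lemma}\label{lem:net}
From a rational $\delta\in(0,1)$ one can compute a rational $b\in[\bs,1]$ with the following property. A deterministic polynomial-time algorithm, given any solution, lists a distribution on sets $S$ such that $|\Pr[v\in S]-p_v|\leq\delta$ for all vertices and $\Pr[u\in S,v\notin S]\geq br_{uv}-\delta$ for all edges.
\end{lemma}

\begin{proof}
Let $\xi=\delta/24$, $\zeta=18\xi$ and $D=\lceil12/\xi^3\rceil$. Fix a finite set $\mathcal N$ of rational unit vectors that is $\xi$-dense in the unit sphere of $\R^D$. For each $\vz_0\in\mathcal N$, form a graph on $\mathcal N$ in which distinct points $\vz,\vz'$ are adjacent when all four numbers $(\vz_0\pm\vz)\cdot(\vz_0\pm\vz')$ are at least $-\zeta$. Take new orthonormal vectors $\ve$ and $\ve_{\vz}$, for $\vz\in\mathcal N$. The reference vector $\sqrt{1-\zeta}\,\vz_0+\sqrt\zeta\,\ve$ and the vertex vectors $\sqrt{1-\zeta}\,\vz+\sqrt\zeta\,\ve_{\vz}$ form a solution $X_{\vz_0}$ on this graph. Let $b=\min_{\vz_0}\beta(X_{\vz_0})$, and compute a $b$-rounding of each $X_{\vz_0}$. None of this depends on the input.

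Given a solution, apply to it a random matrix $\Pi$ with $D$ rows and four-wise independent uniform entries $\pm1/\sqrt D$. Such matrices have a sample space of polynomial size. For $v\in V\cup\{0\}$, let $\vz_v$ be a point of $\mathcal N$ nearest to $\Pi\vx_v$. Sample the $b$-rounding of $X_{\vz_0}$, and put $v$ on the side of $\vz_v$.

For unit vectors $\vx,\vx'$, the product $\Pi\vx\cdot\Pi\vx'$ has mean $\vx\cdot\vx'$ and variance at most $2/D$. Fix $u$ and $v$. By Chebyshev's inequality, with probability at least $1-\xi$ all six inner products among $\vx_0,\vx_u,\vx_v$ (squared norms included) change by at most $\xi$. In that event each of the three projections is within $2\xi$ of its net point, so the inner products of the net points are within $6\xi$ of the original ones.

Consequently the marginal of $\vz_v$ in $X_{\vz_0}$ is within $12\xi$ of $p_v$. Suppose that $(u,v)$ is an edge. If $\vz_u=\vz_v$, then $r_{uv}\leq5\xi$. Otherwise $(\vz_u,\vz_v)$ is an edge of $X_{\vz_0}$ with $r$-value at least $r_{uv}-23\xi$. The exceptional event adds at most $\xi$ to each error.
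\end{proof}

The next lemma turns vectors satisfying~\eqref{eq:tri} into a solution, at a small relative cost. It also adds an unbiased vertex $c$ whose edges all have the largest possible $r$-value in the direction that matters.

\begin{lemma}\label{lem:lift}
Let $0<\nu<1/2$. Suppose that each vertex $v$ of a graph is labelled low or high and has a vector $\vd_v$ with $m_v:=\|\vd_v\|^2\leq\nu$, and that~\eqref{eq:tri} holds on all edges. Add a vertex $c$ adjacent to all the others. The enlarged graph has a solution in which:
\begin{enumerate}
\item $p_v=m_v$ and $r_{vc}=m_v$ for low $v$;
\item $p_v=1-m_v$ and $r_{cv}=m_v$ for high $v$;
\item on every original edge covered by~\eqref{eq:dev}, $r_{uv}$ is at least $1-2\nu$ times the right-hand side of~\eqref{eq:dev}.
\end{enumerate}
\end{lemma}

\begin{proof}
Take orthonormal vectors $\vx_0$, $\vx_c$ and $\ve_v$, all orthogonal to the given vectors. Let $\sigma_v=1$ for low $v$ and $\sigma_v=-1$ for high $v$. Define
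\[
\vd'_v=m_v(\vx_0-\sigma_v\vx_c)+\sqrt{1-2\nu}\,\vd_v+\sqrt{2m_v(\nu-m_v)}\,\ve_v,\qquad\vx_v=\sigma_v(2\vd'_v-\vx_0).
\]
Then $\|\vd'_v\|^2=\vd'_v\cdot\vx_0=m_v$. So $\vx_v$ is a unit vector with the stated $p_v$ and with deviation vector $\vd'_v$. On an original edge,
\[
\vd'_u\cdot\vd'_v=(1+\sigma_u\sigma_v)m_um_v+(1-2\nu)\,\vd_u\cdot\vd_v.
\]
The first term vanishes when the labels differ, and it always lies between $0$ and $2\nu\min(m_u,m_v)$. This gives both~\eqref{eq:tri} and the third claim. Finally, $\vd'_v\cdot(\vx_0+\vx_c)/2$ equals $0$ for low $v$ and $m_v$ for high $v$. This gives~\eqref{eq:tri} on the edges at $c$, and the stated values of $r_{vc}$ and $r_{cv}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Set
\[
\epsilon=\eta/4,\qquad\nu=\epsilon/4,\qquad N=\lceil4/(\epsilon\nu)\rceil,\qquad\delta=\epsilon\nu2^{-2N}/4,
\]
and take $b$ from Lemma~\ref{lem:net}. We first construct a distribution with small relative errors, and then we correct it.

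\emph{The layers.} Choose $j$ uniformly from $\{N+1,\dots,2N\}$. For $i\geq1$, let $\theta_i=2^{-j-(i-1)N}$ and $\pi_i=\theta_i/\nu$. Define
\[
V_0=\{v:m_v>\theta_1\},\qquad V_i=\{v:\theta_{i+1}<m_v\leq\theta_i\},\qquad\pi_0=1-\sum_{i\geq1}\pi_i.
\]
Then $1-\pi_0\leq2^{-N}/\nu\leq\epsilon/4$. The choice of $\delta$ ensures that
\begin{equation}\label{eq:small}
\delta\pi_i\leq\epsilon m_v/4\qquad\text{for all $i\geq0$ and $v\in V_i$}.
\end{equation}
Select the layer $V_i$ with probability $\pi_i$, and proceed as follows.
\begin{itemize}
\item If $i=0$, round the restriction of the solution to $V_0$ by Lemma~\ref{lem:net}.
\item If $i\geq1$ and $V_i\neq\emptyset$, apply Lemma~\ref{lem:lift} to the vectors $\vd_v/\sqrt{\pi_i}$ for $v\in V_i$, and round the resulting solution by Lemma~\ref{lem:net}. Put all of $V_0\cup\dots\cup V_{i-1}$ on the side of $c$.
\end{itemize}
Every vertex not yet placed takes its default. At most $|V|$ layers are nonempty, so this distribution can be listed in polynomial time.

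\emph{The marginals.} Let $\hat p_v=\Pr[v\in S]$. We claim that
\begin{equation}\label{eq:marg}
|\hat p_v-p_v|\leq\epsilon m_v.
\end{equation}
If $m_v=0$, then $v$ never deviates. Otherwise, for each $j$, the probability that the layer of $v$ is selected and $v$ deviates is within $\epsilon m_v/2$ of $m_v$. This follows from~\eqref{eq:small} and $1-\pi_0\leq\epsilon/4$. The only other way for $v$ to deviate is that a layer with $\theta_i<m_v$ is selected. Each power of two occurs as some $\theta_i$ for at most one $j$. So this has probability at most
\[
\frac1{N\nu}\sum_{l\,:\,2^{-l}<m_v}2^{-l}\leq\frac{2m_v}{N\nu}\leq\frac{\epsilon m_v}2,
\]
which proves~\eqref{eq:marg}.

\emph{The edges.} Take an edge with $p_u\leq p_v$, and put $m=\min(m_u,m_v)=\min(p_u,1-p_v)\geq r_{uv}$. We claim that, for each $j$,
\begin{equation}\label{eq:edge}
\Pr[u\in S,v\notin S]\geq br_{uv}-\epsilon m.
\end{equation}
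We may assume that $m>0$. Let $V_i$ be the layer containing an endpoint that attains $m$. We count only the event that $V_i$ is selected, and we use~\eqref{eq:small} in each case.
\begin{itemize}
\item If both endpoints lie in $V_0$, the probability is at least $\pi_0(br_{uv}-\delta)\geq br_{uv}-\epsilon m/2$.
\item Suppose both endpoints lie in $V_i$ with $i\geq1$. As $p_u\leq p_v$, the edge is covered by~\eqref{eq:dev}. So the probability is at least $b(1-2\nu)r_{uv}-\delta\pi_i\geq br_{uv}-\epsilon m$.
\item Suppose the endpoints lie in different layers. If $m_u<m_v$, then $u$ is low and $v$ follows $c$. If $m_v<m_u$, then $v$ is high and $u$ follows $c$. By the first two parts of Lemma~\ref{lem:lift}, the probability is at least $bm-\delta\pi_i\geq br_{uv}-\epsilon m$.
\end{itemize}

\emph{The correction.} Let $p'_v=(p_v-(1-\eta)\hat p_v)/\eta$. By~\eqref{eq:marg}, $|p'_v-p_v|\leq m_v/4$. Define a second distribution by choosing $\theta$ uniformly from $[0,1/2]$. Vertices with $\min(p'_v,1-p'_v)>\theta$ are placed by pairwise independent fair coins. Any other vertex is put in $S$ if and only if $p'_v>1/2$. This distribution has polynomial support and marginals $p'_v$.

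For an edge as above, $\min(p'_u,1-p'_v)\geq3m/4$. The event $\theta<3m/4$ has probability $3m/2$. On this event, $u$ is either in $S$ or placed by a coin, and $v$ is either outside $S$ or placed by a coin. Hence $\Pr[u\in S,v\notin S]\geq3m/8$.

Use the first distribution with probability $1-\eta$ and the second with probability $\eta$. The marginals are now exactly $p_v$. By~\eqref{eq:edge}, every edge with $p_u\leq p_v$ is cut forwards with probability at least
\[
(1-\eta)(br_{uv}-\epsilon m)+3\eta m/8\geq(1-\eta)br_{uv}.\qedhere
\]
\end{proof}

\paragraph*{The upper bound}
A transitive triangle through $c$ already shows that $\bs\leq2/3$, which might suggest that credit $1/2$ is the right answer. We rule this out by combining such triangles at two scales.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $K=2000$, let $p>0$ be small, and put $\nu=Kp$. Our indices are the elements $i\in[2K]$ and the $K$-element subsets $I\subseteq[2K]$. For orthonormal vectors $\ve_i$, set
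\[
\vd_i=\sqrt{Kp}\,\ve_i,\qquad\vd_I=\sqrt{p/K}\sum_{i\in I}\ve_i.
\]
Then $m_i=Kp$, $m_I=p$ and $\vd_I\cdot\vd_i=p\,[i\in I]$. For each index $x$, create a low vertex $u_x$ and a high vertex $v_x$, both with vector $\vd_x$. All pairs satisfy~\eqref{eq:tri}. Apply Lemma~\ref{lem:lift} to the complete graph, and let $S$ be a $\bs$-rounding of the resulting solution. Write $\beta=(1-2\nu)\bs$, $a_x=[u_x\in S]$, $b_x=[v_x\notin S]$ and $\chi=[c\in S]$.

Consider
\[
t_x=a_x+b_x-a_xb_x-a_x(1-\chi)-b_x\chi.
\]
This equals $1$ if $(a_x,b_x,\chi)$ is $(1,0,1)$ or $(0,1,0)$, and it equals $0$ otherwise. The edges $(u_x,v_x)$, $(u_x,c)$ and $(c,v_x)$ give $\Exp[t_x]\leq(2-3\beta)m_x$. Moreover,
\begin{equation}\label{eq:twoscales}
(a_I-b_I)(b_i-a_i)\leq t_I+t_i.
\end{equation}
Indeed, if the left-hand side is positive, then the pairs $(a_I,b_I)$ and $(a_i,b_i)$ are $(1,0)$ and $(0,1)$ in some order. One of $t_I,t_i$ is then $1$, whatever the value of $\chi$.

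Let $a(J)$ and $b(J)$ be the averages of $a_i$ and $b_i$ over $i\in J$, and let $\bar a,\bar b$ be their averages over $[2K]$. Put
\[
Y_I=a_I\bigl(b(I)+1-a(\overline I)\bigr)+b_I\bigl(a(I)+1-b(\overline I)\bigr).
\]
The edges $(u_I,v_i)$ and $(u_i,v_I)$ for $i\in I$, and $(u_I,u_i)$ and $(v_i,v_I)$ for $i\notin I$, give $\Exp[Y_I]\geq4\beta p$.

For a given outcome $S$, call $I$ \emph{typical} if $|a(I)-\bar a|\leq0.1$ and $|b(I)-\bar b|\leq0.1$. The same bounds then hold for $\overline I$. As $Y_I\leq4$ always, we have
\[
Y_I\leq1.2(a_I+b_I)+(a_I-b_I)(\bar b-\bar a)+4\,[I\text{ is not typical}].
\]
By Hoeffding's inequality for sampling without replacement, at most a fraction $4e^{-40}$ of the sets $I$ are not typical. All of them are typical unless some $a_i$ or $b_i$ equals $1$, which has probability at most $4K^2p$. Average over $I$, take expectations, apply~\eqref{eq:twoscales} and divide by $p$. This gives
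\[
4\beta\leq2.4+(K+1)(2-3\beta)+64K^2e^{-40}.
\]
The last term is below $0.01$. Letting $p\to0$, we get $\bs\leq4004.41/6007<2/3$.
\end{proof}

\paragraph*{The reduction}
The argument is the standard one~\cite{KKMO07,Rag08,Austrin10}. We give it in full because our completeness and soundness concern different objectives.

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Choose $\beta'$ with $\bs<\beta'<\min(\beta,1)$, and a solution on a graph $(V,E)$ that has no $\beta'$-rounding. By linear programming duality, there are weights $w_{uv}\geq0$ and numbers $\ell_v$ such that
\[
s_0:=\max_S\bigl(\dicut(S)+\ell(S)\bigr)<\beta'\sum w_{uv}r_{uv}+\sum\ell_vp_v\leq\beta\sum w_{uv}r_{uv}+\sum\ell_vp_v=:c_0.
\]
The inequality $s_0<c_0$ survives small perturbations. After mixing the Gram matrix with the identity, we may therefore assume that it is positive definite and that all the data are rational. In particular $0<p_v<1$, and $\rho_{uv}:=\vy_u\cdot\vy_v$ has absolute value less than $1$ on every edge. Normalise so that $\sum w_{uv}+\sum|\ell_v|=1$, and let $\epsilon=(c_0-s_0)/4$.

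For each edge, the triangle inequalities give a distribution $P_{uv}$ on $\{0,1\}^2$ with means $p_u,p_v$ and with $P_{uv}(1,0)=r_{uv}$. By~\eqref{eq:r}, its correlation is $\rho_{uv}$.

Given a unique game, pick $a\in A$ with probability proportional to its degree, and pick two independent uniform neighbours $b,b'$ of $a$. The new graph has vertex set $B\times V\times\{0,1\}^n$. For each $(u,v)\in E$, sample $(z,z')$ from $P_{uv}^{\otimes n}$, and distribute the weight $w_{uv}$ according to the law of the edge
\[
\bigl((b,u,z\circ\pi_{ab}),\,(b',v,z'\circ\pi_{ab'})\bigr).
\]
Likewise, distribute each coefficient $\ell_v$ according to the law of $(b,v,z)$, where $z$ is $p_v$-biased.

\emph{Completeness.} If $L$ satisfies a fraction $1-\zeta$ of the game, take $S=\{(b,v,z):z_{L(b)}=1\}$. Its linear term is exactly $\sum\ell_vp_v$, and its directed cut has weight at least $(1-2\zeta)\sum w_{uv}r_{uv}$. For small $\zeta$, the first maximum in the lemma is thus at least $c_0-\epsilon$.

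\emph{Soundness.} Fix a set $S$ in the new graph. Let $f_{b,v}(z)=[(b,v,z)\in S]$ and $h_{a,v}(z)=\Exp_b[f_{b,v}(z\circ\pi_{ab})]$. The value of $S$ under the second objective is $\Exp_a[W_a]$, where
\[
W_a=\sum w_{uv}\Exp[h_{a,u}(z)(1-h_{a,v}(z'))]+\sum\ell_v\Exp[h_{a,v}].
\]
Choose $\gamma\in(0,1)$ with $2\gamma/(1-|\rho_{uv}|)\leq\epsilon/2$ on all edges. Take $\tau$ and $d$ from Theorem~\ref{thm:moo}, with error $\epsilon/6$, valid for every $p_v$. Call $a$ \emph{influential} if $\Inf_i^{\leq d}(h_{a,v})>\tau$ for some $i$ and $v$.

Suppose that $a$ is not influential. Let $\vg_1,\dots,\vg_n$ be independent standard Gaussian vectors, and let $Q_v$ be the polynomial of Theorem~\ref{thm:moo} for $h_{a,v}$, evaluated at $\xi_i=\vg_i\cdot\vy_v$. Then $\Exp[Q_v]=\Exp[h_{a,v}]$, and
\[
\bigl|\Exp[Q_uQ_v]-\Exp[h_{a,u}(z)h_{a,v}(z')]\bigr|\leq\max_{l\geq0}|\rho_{uv}|^l\bigl(1-(1-\gamma)^{2l}\bigr)\leq\epsilon/2.
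\]
Replacing each $Q_v$ by $\widetilde Q_v$ changes each of $\Exp[Q_u(1-Q_v)]$ and $\Exp[Q_v]$ by at most $\epsilon/2$. Given the Gaussians, form a subset of $V$ by including each $v$ independently with probability $\widetilde Q_v$. Its expected value in the original graph is at least $W_a-\epsilon$. Hence $W_a\leq s_0+\epsilon$.

Suppose that $a$ is influential with probability at least $\epsilon$. Label each influential $a$ by a coordinate $i$ that witnesses this. Label each $b$ by a random element of
\[
\{l:\Inf_l^{\leq d}(f_{b,v})\geq\tau/2\text{ for some }v\},
\]
a set of size at most $2d|V|/\tau$; all remaining labels are arbitrary. By convexity of influences, for at least a fraction $\tau/2$ of the neighbours $b$ of an influential $a$, this set contains $\pi_{ab}^{-1}(i)$. So some labelling satisfies at least a fraction $\epsilon\tau^2/(4d|V|)$ of the game.

Choose $\zeta$ smaller than this fraction. If the game has value at most $\zeta$, then $a$ is influential with probability less than $\epsilon$. Since $W_a\leq1$ and $s_0\geq0$, every $S$ then has value at most $s_0+2\epsilon=c_0-2\epsilon$. The lemma follows with $\rho=c_0-\epsilon$.
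\end{proof}

\end{document}
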